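# Exact phase boundary and scaling laws for the percolation of optical excitation

Claude

*Autonomous unpublished manuscript*

**Abstract:** Simulations of excitation transfer among randomly placed quantum dots, coupled by a Yukawa potential, have suggested two phases of percolation and a sublinear dependence on distance. We give a rigorous theory of both effects. For non-overlapping dots placed sequentially in a long strip, we prove a sharp transition at the point where the localization strength equals the number of placement attempts per unit length. Above it, removing any positive fraction of the dots destroys the transmission efficiency. Below it, the efficiency is analytic up to a critical fraction, where it vanishes quadratically. At weak localization the efficiency follows a universal concave profile with exponent 4/5. For point-like dots in the plane, sublinear scaling arises from bottlenecks near the source and the sink and persists over exponentially long distances.

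Optical near fields can carry an excitation through a long sequence of quantum dots (QDs), and such transfer has been observed in disordered samples [1]. How it degrades when QDs are lost is therefore a basic design question.

Naruse *et al.* [2] modelled the transfer by a shortest path in which a hop of length $r$ costs the inverse of the Yukawa potential. They simulated a 500 nm × 50 nm sample and removed QDs at random. The efficiency curves were convex for strong localization and concave for weak localization, which they interpreted as two phases. They also found that the cost grew sublinearly with distance. However, these simulations do not decide whether a true transition exists, what fixes its position, or how far the sublinear growth extends.

The model is a form of Euclidean first-passage percolation, which has mainly been studied for power-law costs and Poisson points [3]. The closest results to ours concern other models. For Mott hopping on a line, rare gaps cause a transition to anomalous transport [4,5], and we borrow this mechanism. Basdevant, Gouéré and Théret [6] obtained the first-order expansion of the time constant for travel through small Poisson balls, using anisotropic rescaling and monotonicity. The dominance of bottlenecks under strong disorder is the idea of critical path analysis [7], and it has been examined numerically for lattice first-passage percolation [8].

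In this paper, we determine the phase boundary and critical exponent of the model of [2] in a long strip, including the correlations caused by excluded volume. We then derive its weak-localization law and prove that the curvature of the efficiency changes sign. Finally, we obtain the dependence on distance at strong localization in the plane.

We first specify the model. A hop of length $r$ costs

$$\phi(r)=re^{\mu r},\tag{1}$$

where $\mu>0$ is the localization strength. Placement *attempts* form a Poisson process of density $\rho$ in the strip $\mathbb R\times[-w/2,w/2]$, with independent uniform arrival times. An attempt is *accepted* unless an earlier accepted one lies within distance $D\ge0$, the QD diameter. This is the long-strip version of the placement rule in [2]. There are

$$\lambda=\rho w$$

attempts per unit length. An attempt-free stretch of the strip longer than $D$ decouples its two sides, so the rule is well defined.

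Each attempt is independently marked *removed* with probability $q$, and *kept* otherwise. The accepted and kept attempts are the *survivors*. Let $T_L(q)$ be the least total cost of a path through survivors from a source at $(0,0)$ to a sink at $(L,0)$. These two points exclude no QDs. We define the effective transmission efficiency (ETE) as the limit in probability

$$\eta(q)=\lim_{L\to\infty}\frac{T_L(0)}{T_L(q)}.\tag{2}$$

Let $N(u)$ count the accepted attempts with abscissa in $[0,u]$. The probability that this interval contains no survivor is $V_q(u)=\mathbb E\,q^{N(u)}$. Below, "whp" means with probability tending to one. We use the Mecke formula for Poisson processes [9] throughout.

**Theorem 1.** *The limit $\Lambda(q)=-\lim_{u\to\infty}u^{-1}\log V_q(u)$ exists. It is continuous and strictly decreasing on $[0,1]$, and*

$$\lambda\big(1-qe^{\pi\rho D^2}\big)\le\Lambda(q)\le\lambda(1-q).\tag{3}$$

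*For $0\le q<1$ the following hold.*

*(a) In probability, $\log T_L(q)/\log L\to\max\{1,\mu/\Lambda(q)\}$ and $T_L(q)/L\to\gamma(q)\in[1,\infty]$. The constant $\gamma(q)$ is finite exactly when $\mu<\Lambda(q)$. In that case, for some $C=C(\rho,w,D)$,*

$$C^{-1}\le\gamma(q)\,\big(1-\mu/\Lambda(q)\big)^2\le C.\tag{4}$$

*(b) Fragile phase. If $\mu\ge\lambda$, then $\eta(q)=0$ for every $q>0$.*

*(c) Robust phase. If $\mu<\lambda$, define $q_c$ by $\Lambda(q_c)=\mu$. Then $\eta$ is positive on $[0,q_c)$, real analytic on $(0,q_c)$, and zero on $[q_c,1)$. As $q\uparrow q_c$, it lies between two positive multiples of $(q_c-q)^2$.*

*(d) If $D=0$ and $\mu<\lambda$, then $q_c=1-\mu/\lambda$. Moreover, $\eta(xq_c)\to(1-x)^2$ as $\mu\uparrow\lambda$, for each $0\le x<1$.*

**Proof.** *Voids.* Write $V=V_q$. Let $F$ be the number of accepted attempts when only those in an interval $I$ of length $u$ are made, and put $U(u)=\mathbb E q^F$.

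Let $B$ be the set of attempts in $I$ within horizontal distance $D$ of its ends. Delete all attempts outside $I$, together with the members of $B$ that the full process rejects. Induction over arrival times shows that the accepted set in $I$ is unchanged. Hence, if $N(I)$ counts the attempts in $I$ accepted by the full process,

$$q^{N(I)}\le\sum_{B'\subset B}q^{F(\text{attempts in }I\text{ other than }B')}.$$

The right side depends only on the attempts in $I$. By the Mecke formula its mean is at most $e^{2\lambda D}U(u)$. Conversely, attempt-free buffers of length $D$ isolate an interval. Thus, for every integer $k\ge1$,

$$V(ku)\le\big(e^{2\lambda D}U(u)\big)^k,\qquad V\big(k(u+D)\big)\ge e^{-\lambda D}\big(e^{-\lambda D}U(u)\big)^k,$$

and also $V(u)\ge e^{-2\lambda D}U(u)$.

Since $V$ is monotone, letting $k\to\infty$ confines all limit points of $-t^{-1}\log V(t)$ to an interval of length $3\lambda D/u$. As $u$ is arbitrary, $\Lambda=\Lambda(q)$ exists. The same inequalities then give $e^{-2\lambda D}\le U(u)e^{\Lambda u}\le e^{\lambda D}$, so that

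$$e^{-4\lambda D}\le V(u)e^{\Lambda u}\le e^{3\lambda D}.\tag{5}$$

An interval with no kept attempt has no survivor, which gives the upper bound in (3). For the lower bound, suppose that $[0,u]$ has no survivor. Each kept attempt in $[D,u-D]$ must then lie within distance $D$ of one of the $H$ removed attempts in $[0,u]$. Given the removed attempts, the kept ones must therefore avoid an area of at least $w(u-2D)-\pi D^2H$. Averaging over $H$, which is Poisson with mean $q\lambda u$, gives

$$V(u)\le e^{2\lambda D}\exp\!\big[-\lambda u\big(1-qe^{\pi\rho D^2}\big)\big].$$

This proves (3), and with it continuity at $q=0$ and $q=1$.

By Hölder's inequality, $\beta\mapsto\Lambda(e^{-\beta})$ is concave. It is nondecreasing, and by (3) it tends to $\lambda$ without reaching it. Its one-sided derivatives are therefore positive and finite for $0<\beta<\infty$. This gives the remaining assertions about $\Lambda$.

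*Gaps.* Let $g_i$ be the horizontal gaps between consecutive survivors. The cost $T$ between two survivors satisfies

$$\sum\phi(g_i)\le T\le\sum\phi\Big(\sqrt{g_i^2+w^2}\Big)\le\sum\big[\phi(g_i)+C_0e^{\mu g_i}\big],\tag{6}$$

where the sums run over the gaps between them and $C_0=(w+2\mu w^2)e^{\mu w}$. The first inequality holds because every gap must be crossed and $\phi$ is superadditive. The second follows by visiting the survivors in order. The third uses $\sqrt{g^2+w^2}-g\le\min\{w,w^2/(2g)\}$.

The mean of $\sum(g_i-u)_+$ per unit length is $V(u)$. Hence the mean of $\sum\phi(g_i)$ per unit length is

$$1+\int_0^\infty\phi''(u)V(u)\,du.\tag{7}$$

With $e^{-\Lambda u}$ in place of $V$, this equals $(1-\mu/\Lambda)^{-2}$ for $\mu<\Lambda$ and is infinite otherwise. Likewise, $\sum e^{\theta g_i}$ has finite mean per unit length whenever $\theta<\Lambda$.

*Regeneration.* We use cut points, as is customary on one-dimensional graphs [10]. Call a kept attempt a *separator* if no other attempt lies within horizontal distance $G=D+w+\mu^{-1}\log2$. Separators survive and have positive density.

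Suppose that a hop passes over a separator, with its ends at horizontal distances $a,a'\ge G$ from it. Then $\phi(a+w)$ and $\phi(a'+w)$ are each at most $\phi(a+a')/2$, so stopping at the separator does not increase the cost. Costs are therefore additive along separators, and the cost between two consecutive separators depends only on the attempts between them.

The ergodic theorem gives $T_L/L\to\gamma(q)$, since the two end pieces are bounded in probability. Equations (5)–(7) and $e^{\mu g}\le1+\mu\phi(g)$ give the finiteness criterion and (4).

*Growth.* Let $\mu\ge\Lambda$. For $0<t<\Lambda/\mu$ we have $T_L^t\le\sum\phi(g_i+w)^t$, which is $O(L)$ in probability.

In the other direction, put $u=(1-\delta)\Lambda^{-1}\log L$ and divide $[0,L]$ into intervals of length $u+2D$. Each independently has empty buffers and a survivor-free middle part with probability $e^{-2\lambda D}U(u)\ge e^{-4\lambda D}L^{-1+\delta}$. So whp there is a gap of length at least $u$, and $T_L\ge\phi(u)$. This completes (a).

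Part (b) follows because $\mu/\Lambda(q)>\mu/\lambda\ge1$ for $q>0$. If $\mu<\lambda$, then $\eta=\gamma(0)/\gamma(q)$. Equation (4) and the derivative bounds on $\Lambda$ now give (c), except for analyticity.

For $D=0$ we have $V(u)=e^{-\Lambda u}$ with $\Lambda=\lambda(1-q)$, and (6) gives

$$1\le\gamma(q)(1-\mu/\Lambda)^2\le1+C_0(\Lambda-\mu).$$

At $q=xq_c$ we have $\Lambda-\mu=(1-x)(\lambda-\mu)$, which proves (d).

*Analyticity.* Fix $q\in(0,q_c)$. Number the attempts from left to right under the Palm measure $\mathbb E^0$, so that attempt $0$ has abscissa zero. Let $M\ge1$ be the index of the next separator. It has an exponential tail, because the even-numbered attempts are separators independently.

Let $X$ be the cost from attempt $0$ to attempt $M$ if attempt $0$ is a separator, and let $X=0$ otherwise. Then $\gamma(q)=\lambda\mathbb E^0X$. Choose $p>1$ with $p\mu<\Lambda(q)$, and let $p'$ be its conjugate exponent. At most $M$ gaps contribute to $X$, so Hölder's inequality gives

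$$\mathbb E^0[Xe^{\delta M}]\le\Big(\mathbb E^0\sum\phi(g_i+w)^p\Big)^{1/p}\Big(\mathbb E^0\big[Me^{p'\delta M}\big]\Big)^{1/p'},$$

with the sum over those gaps. The right side is finite for small $\delta>0$.

If $M_r$ of the attempts $0,\dots,M$ are marked removed, a change of measure gives

$$\gamma(q')=\lambda\,\mathbb E^0\Big[X\Big(\frac{q'}q\Big)^{M_r}\Big(\frac{1-q'}{1-q}\Big)^{M+1-M_r}\Big].$$

For complex $q'$ near $q$, the integrand is a polynomial in $q'$ bounded in modulus by $Xe^{\delta(M+1)}$. Hence $\gamma$ is analytic near $q$. ∎

The two phases proposed in [2] are thus separated by a true transition at $\mu=\rho w$. In [2], the change of behaviour in a finite sample was associated with twice the QD diameter. In a long strip, the threshold at fixed $\rho$ does not depend on the diameter and is proportional to the width.

We next consider the shape of the ETE deep in the robust phase. Let $h(y)$ be the probability that an additional attempt at height $y$ is accepted. It is positive and continuous, because it is the probability that a disc about this attempt contains no earlier accepted one. The largest local density of accepted attempts is $\rho_*=\rho\max h$.

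**Theorem 2.** *There is a constant $\kappa\in(0,\infty)$, independent of $\rho,w,D$ and $q$, such that for fixed values of these parameters and $\mu\to0$,*

$$\gamma(q)=1+\kappa\left(\frac{\mu^2}{(1-q)\rho_*}\right)^{2/5}+o(\mu^{4/5}).\tag{8}$$

*Consequently,*

$$\eta(q)=1-\kappa\,(\mu^2/\rho_*)^{2/5}\big[(1-q)^{-2/5}-1\big]+o(\mu^{4/5}).\tag{9}$$

The constant is defined in (13). The proof uses shear invariance, as in the Poisson action problem of Bakhtin, Cator and Khanin [11], and a block argument of the kind described by Kesten [12].

**Proof.** *Rescaling.* Choose the unit of length so that $(1-q)\rho_*=1$. Put $\ell=\mu^{-1/5}$ and $\varepsilon=\mu^{4/5}\le1$, and apply the area-preserving map $(x,y)\mapsto(x/\ell,\ell y)$. Coordinates below are rescaled unless called original.

A hop with increments $(a,b)$ has original length $\ell s$, where $s=\sqrt{a^2+\varepsilon b^2}$. Its cost is $\ell a+\ell\varepsilon c_\varepsilon(a,b)$, where

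$$c_\varepsilon(a,b)=\frac{se^{\varepsilon s}-a}{\varepsilon}\ge0.$$

The terms $\ell a$ sum to $L$ along every path from source to sink. We must therefore show that the least sum of $c_\varepsilon$ per unit distance, which is $(\gamma-1)/\varepsilon$, tends to $\kappa$.

As $\varepsilon\to0$, we have $c_\varepsilon\to\infty$ for $a<0$. Locally uniformly on $a>0$,

$$c_\varepsilon(a,b)\to c(a,b)=a^2+\frac{b^2}{2a}.\tag{10}$$

Put $f=(s-a)/\varepsilon\le c_\varepsilon$. Since $b^2=f(s+a)\le2fs$, we have $|b|\le s+f/2$. It follows that

$$|b|\le a+2c_\varepsilon(a,b),\qquad\text{and}\qquad c_\varepsilon(a,b)\le\frac{b^2}{2a}+s^2e^{\varepsilon s}\ \text{ if }a>0.\tag{11}$$

*The limiting problem.* Take a Poisson process of unit density in the plane. Let $A(v,v')$ be the least sum of $c$ along a path from $v$ to $v'$ that has increasing abscissae and Poisson intermediate points. Set $A(v,v)=0$.

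Merging two hops increases their cost by at most $2a_1a_2$, and $a_i^2$ is at most the cost of hop $i$. So for any point $z$ horizontally between $v$ and $v'$,

$$\sqrt{A(v,v')}\le\sqrt{A(v,z)}+\sqrt{A(z,v')}.\tag{12}$$

If $z$ is a Poisson point, the inequality also holds without square roots. Write $A_t=A((0,0),(t,0))$. Shears preserve the Poisson law, so $A((0,0),(t,y))$ has the law of $A_t+y^2/(2t)$.

Let $z(t)$ be the leftmost Poisson point in $[t,\infty)\times[0,1]$. The horizontal distance $a$ from $z(0)$ to $z(1)$ has an exponential tail and satisfies $\mathbb P(0<a<u)\le u^2$. Using the direct hop, we get $\mathbb EA(z(0),z(1))<\infty$. Kingman's subadditive ergodic theorem [13] gives a finite constant

$$\kappa=\lim_{n\to\infty}n^{-1}A(z(0),z(n)),\tag{13}$$

with convergence almost surely and in mean.

The points $(0,0)$ and $(t,0)$ can be joined, on either side, to points $z(j)$ at distance $O(\log t)$, at cost $O(\log^2t)$ whp. Applying (12) in both directions shows that $A_t/t\to\kappa$ in probability.

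To prove $\kappa>0$, choose $\beta$ large and then $\sigma>0$ small, so that

$$I=\int_0^\infty\!\!\int_{\mathbb R}e^{-\beta(c(a,b)-\sigma a)}\,db\,da=\int_0^\infty\sqrt{2\pi a/\beta}\;e^{-\beta(a^2-\sigma a)}\,da<1.$$

Sum $\exp[-\beta\sum(c-\sigma a)]$ over all directed chains of Poisson points starting in $[0,\sqrt n]\times[0,1]$. The mean of this sum is $\sqrt n/(1-I)$. By Markov's inequality, whp every such chain has $\sum c\ge\sigma\sum a-\sqrt n$. Thus $\kappa\ge\sigma$.

*Free endpoints.* Let $W_n$ be the least directed cost from the window $\{0\}\times[0,\theta n]$ to the line $x=n$. We claim that for each $\delta\in(0,\kappa)$ there is $\theta>0$ with

$$\mathbb P\big(W_n<(\kappa-\delta)n\big)\to0.\tag{14}$$

On the event in (14), choose the endpoints $v,v'$ of such a cheap path, using only the Poisson points in $0<x<n$. By the Cauchy–Schwarz inequality, their heights differ by at most $\sqrt{2\kappa}\,n$. Put $m=\theta n$, $v_-=(-m,0)$ and $v_+=(n+m,jm)$, where the integer $j$ is chosen so that $jm$ is within $m$ of the height of $v'$. The number of possible $j$ is bounded independently of $n$.

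By independence and shear invariance, whp $A(v_-,v)$ and $A(v',v_+)$ are at most $(\kappa+1)m$. Also, whp $A(v_-,v_+)\ge(\kappa-o(1))n$ for all possible $j$. Then (12) requires

$$\sqrt{\kappa-o(1)}\le\sqrt{\kappa-\delta}+2\sqrt{(\kappa+1)\theta},$$

which is impossible for small $\theta$. This proves (14).

*The survivors are locally Poisson.* Let $Q$ be a rectangle of fixed rescaled size, intersected with the strip. Call $Q$ *insulated* if every attempt in it has, on each side and within the horizontal range of $Q$, an attempt-free stretch of the strip of original length exceeding $D$. On this event, the attempts in that horizontal range determine the survivors in $Q$.

Uniformly in the position of $Q$, the following hold as $\varepsilon\to0$. First, $Q$ is insulated whp. Second, its survivors are within $o(1)$ in total variation of a Poisson process of density $(1-q)\rho h(y)\le1$, where $y$ is the original height.

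To see this, condition on the positions of the attempts in $Q$, whose number has bounded mean. In original units, whp they are horizontally more than $2\sqrt\ell$ apart and more than $\sqrt\ell$ from the ends of $Q$. The portions of the strip within horizontal distance $\sqrt\ell$ of them are then disjoint. Each portion contains an independent Poisson process of other attempts, apart from an empty region of area $O(\ell^{-1/2})$. That region can be refilled, changing the configuration with probability $o(1)$. Whp each portion has attempt-free stretches on both sides, and it then determines the fate of its central attempt. The attempts in $Q$ thus survive asymptotically independently, with probabilities $(1-q)h(y)$.

*Upper bound.* Take a horizontal band of rescaled height one. Let its original position tend to a maximizer of $h$, while staying at original distance at least $\ell^{-1/2}$ from the walls. In every fixed rectangle about this band, the survivors converge in total variation to the unit Poisson process.

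Let $z_\varepsilon(t)$ be the first survivor in the band after $t$. Let $S_\varepsilon$ be the least sum of $c_\varepsilon$ from $z_\varepsilon(0)$ to $z_\varepsilon(n)$. Routing through the points $z_\varepsilon(jn)$ and applying the ergodic theorem gives

$$(\gamma-1)/\varepsilon\le\mathbb ES_\varepsilon/n.$$

An optimal path for $A(z(0),z(n))$ lies in a large fixed rectangle with probability close to one. By (10), we can therefore couple the processes so that $(S_\varepsilon-A(z(0),z(n)))_+\to0$ in probability.

The variables $S_\varepsilon$ are uniformly integrable. Indeed, let $a$ be the horizontal distance between the two endpoints. Either $S_\varepsilon=0$, or (11) gives

$$S_\varepsilon\le\frac1{2a}+(a+1)^2e^{\varepsilon(a+1)}.$$

Survivors are attempts, so $\mathbb P(0<a<u)\le\rho^2u^2$. Next, divide the strip into cells of original length $2D+1$. With probability at least a constant times $1/\ell$, a cell contains exactly one attempt, which is kept and lies in the band and in the middle unit of the cell. Such an attempt survives, and these events are independent. Hence $\mathbb P(a>n+u)\le Ce^{-u/C}$ uniformly in $\varepsilon$.

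It follows that $\limsup(\gamma-1)/\varepsilon\le\mathbb EA(z(0),z(n))/n$. By (13), the right side tends to $\kappa$.

*Lower bound.* Fix $0<\delta<\min\{1,\kappa/2\}$ and take $\theta$ from (14). Divide the strip into columns of width $n$, and divide the left side of each column into windows of height $\theta n$. A *crossing* is a path from the left side of a column to its right side through distinct survivors inside it.

By (11), a crossing of cost below $\kappa n$ stays within vertical distance $(1+2\kappa)n$ of its starting window. Let $Q$ be this part of the column. Call the window *good* if $Q$ is insulated and every crossing from the window costs at least $(\kappa-2\delta)n$. Otherwise call it *bad*. Goodness depends only on the attempts in the column.

Whp the survivors in $Q$ can be embedded in a unit Poisson process. For a fixed finite configuration with distinct abscissae, backward hops become infinitely costly as $\varepsilon\to0$. The costs of forward paths converge by (10), uniformly in the heights of their endpoints. Therefore, uniformly over windows,

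$$\limsup_{\varepsilon\to0}\mathbb P(\text{the window is bad})\le\mathbb P\big(W_n<(\kappa-\delta)n\big).$$

Put $K=1+(1+2\kappa)/\theta$ and choose $p_0>0$ with $2^{K+3}p_0^\delta<1$. By (14), we can fix $n$ so that every window is bad with probability at most $p_0$ for all small $\varepsilon$.

Consider a path from source to sink across $J$ columns, with $\sum c_\varepsilon\le\kappa Jn$. In each column, take the piece between the last visit to the left side before first reaching the right side, and that first arrival. These pieces are crossings and do not overlap. Their costs sum to at most the cost of the path, because splitting a straight hop cannot increase $c_\varepsilon$.

By (11), the vertical indices of their starting windows have total variation at most $KJ$, counted from the source. There are at most $2^{(K+2)J}$ such sequences. Different columns are independent. So the probability that some sequence contains at least $\delta J$ bad windows is at most

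$$\big(2^{K+3}p_0^\delta\big)^J\to0\qquad(J\to\infty).$$

Thus whp every path has $\sum c_\varepsilon\ge(1-\delta)(\kappa-2\delta)Jn$. Letting $\varepsilon\to0$ and then $\delta\to0$ gives $\liminf(\gamma-1)/\varepsilon\ge\kappa$. Restoring the units yields (8), and (9) follows. ∎

These results establish the change of curvature reported in [2], where the figure of merit is the mean second derivative of the ETE. Evaluate it by second differences on any fixed grid $0,\Delta,\dots,j\Delta<1$ with $j\ge2$. For small $\mu$, every second difference is negative by (9). For $\mu\ge\lambda(1-\Delta)$, Theorem 1 gives $\eta(0)=1$ and $\eta=0$ at all other grid points, so the figure of merit is positive. Equation (8) also shows that, to leading order, excluded volume and walls enter only through the largest local density.

We now turn to the dependence on distance. Since $T_L\ge L$, sublinear growth cannot continue indefinitely. To find its origin and range, we consider point-like QDs in the whole plane, with $D=q=0$.

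Join QDs at distance at most $r$, and let $r_c$ be the critical radius for percolation. We use three known facts.

1. There is no infinite cluster at $r=r_c$. For $r>r_c$ there is a unique one, $\mathcal C_r$, and the discs of radius $r/2$ about its QDs almost surely contain a closed curve around any given point. The curves exist because long rectangles are crossed whp [14, Theorem 1.1].
2. For $r>r_c$ there is a constant $C$ with the following property. If two points $v,v'$ are added, the probability that both lie in the infinite cluster but cannot be joined by $C|v-v'|$ hops tends to zero as $|v-v'|\to\infty$ [15].
3. For $r<r_c$ there is $c_1>0$ such that whp every polygonal curve from $(0,0)$ to $(L,0)$ has length at least $c_1L$ outside the discs of radius $r/2$ about the QDs [16, Theorems 1 and 2].

Let $R_x$ be the infimum of the radii $r$ for which a point added at $(x,0)$ belongs to an infinite cluster. This is the first outlet of invasion percolation [17] from that point.

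**Theorem 3.** *Let $\mu\to\infty$ and $L\to\infty$ at arbitrary relative rates. Then, in probability,*

$$\frac{\log T_L}{\mu}-\max\Big\{R_0,\ R_L,\ r_c+\frac{\log L}{\mu}\Big\}\to0.\tag{15}$$

*If also $\log L=o(\mu)$, then $T_L/\phi(\max\{R_0,R_L\})\to1$ in probability. In this regime, for each fixed $k>1$, the ratio $T_{kL}/T_L$ converges in law on $[0,\infty]$ to the values $0$, $1$ and $\infty$, each with probability $1/3$.*

**Proof.** The cluster of an added point at radius $r_c$ is finite, and it is unchanged at slightly larger radii. So $R_0>r_c$ almost surely. Given $\delta>0$, choose

$$r_c-\delta<r_-<r_c<r<r_c+\delta\qquad\text{with}\qquad\mathbb P(R_0>r)>1-\delta.$$

Suppose that $R_0>r$, and take a closed curve around the source as in fact 1. Let a path from the source meet this curve using hops of length at most $r'$, where $r'\ge r$. One end of the hop that meets the curve is within $(r+r')/2\le r'$ of a QD in $\mathcal C_r$. Hence $R_0\le r'$. If that end is the sink, the same inequality holds for large $L$ because the hop is then long. Thus whp every path to the sink contains a hop of length at least $R_0$.

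The same observation shows that, for each $r'\in(R_0,R_0+1)$, the source is joined to $\mathcal C_r$ by hops of length at most $r'$ within one bounded region. Only finitely many self-avoiding paths lie in that region, so one of them has longest hop exactly $R_0$. Almost surely all distances between pairs of points are distinct. This path therefore costs $(1+o(1))\phi(R_0)$ as $\mu\to\infty$. Moreover, $R_0$ is one of these distances, so its law has no atoms. The same statements hold at the sink.

With probability close to one, the two escape paths end within a fixed distance of the source and the sink. By fact 2 and the Mecke formula, whp all QDs of $\mathcal C_r$ in these two neighbourhoods can be joined by $2CL$ hops of length at most $r$.

For a lower bound, apply fact 3 at radius $r_-$. A hop of length at most $r_-$ between QDs is covered by the discs. So whp the longer hops of every path have total length at least $c_1L-2r_-$.

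Consequently, for large $\mu$ and $L$, with probability at least $1-O(\delta)$,

$$\max\Big\{\phi(R_0),\ \phi(R_L),\ \tfrac12c_1Le^{\mu r_-}\Big\}\le T_L\le(1+\delta)\big[\phi(R_0)+\phi(R_L)\big]+2CL\phi(r).\tag{16}$$

Taking logarithms and letting $\delta\to0$ proves (15).

If $\log L=o(\mu)$, the last term of (16) is negligible on $\{R_0>r\}$. By mixing of the Poisson process, $R_0,R_L,R_{kL}$ are asymptotically independent, with a common atomless law. The larger endpoint term therefore dominates (16), which gives the second assertion. Finally, $T_{kL}/T_L$ tends to $1$, $0$ or $\infty$ according to whether $R_0$, $R_L$ or $R_{kL}$ is the largest. These three cases are equally likely in the limit. ∎

At strong localization, almost the entire cost is thus paid in a single hop near the source or the sink. To exponential order, the cost does not grow with distance until

$$\log L\approx\mu\big(\max\{R_0,R_L\}-r_c\big),$$

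and it is linear afterwards. When $\log L=o(\mu)$, the test for sublinearity used in [2], namely $T_{kL}<kT_L$, succeeds with limiting probability $2/3$.

In summary, shortest-path transfer among non-overlapping QDs in a long strip has a fragile phase and a robust phase, separated exactly at $\mu=\rho w$. In the robust phase the efficiency vanishes quadratically at the removal fraction determined by $\Lambda(q_c)=\mu$, and at weak localization it obeys the universal law (9). For point-like QDs in the plane, sublinear scaling is an endpoint effect whose range is given by (15). These are asymptotic results: they do not locate the sign change of the figure of merit in a particular finite sample, and we have no closed form for $\kappa$.

**References**

[1] W. Nomura, T. Yatsui, T. Kawazoe, M. Naruse and M. Ohtsu, Appl. Phys. B **100**, 181 (2010).

[2] M. Naruse *et al.*, "Percolation of optical excitation mediated by near-field interactions," arXiv preprint (May 2016).

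[3] C. D. Howard and C. M. Newman, "Geodesics and spanning trees for Euclidean first-passage percolation," Ann. Probab. **29**, 577 (2001).

[4] P. Caputo and A. Faggionato, "Diffusivity in one-dimensional generalized Mott variable-range hopping models," arXiv:math/0701253.

[5] D. A. Croydon, R. Fukushima and S. Junk, "Anomalous scaling regime for one-dimensional Mott variable-range hopping," arXiv:2010.01779.

[6] A.-L. Basdevant, J.-B. Gouéré and M. Théret, "First-order behavior of the time constant in non-isotropic continuous first-passage percolation," arXiv:2402.07509.

[7] V. Ambegaokar, B. I. Halperin and J. S. Langer, Phys. Rev. B **4**, 2612 (1971).

[8] D. Villarrubia *et al.*, "First-passage percolation under extreme disorder: from bond-percolation to Kardar-Parisi-Zhang universality," arXiv:1912.08192.

[9] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017).

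[10] D. Ahlberg, "Asymptotics of first-passage percolation on one-dimensional graphs," Adv. Appl. Probab. **47**, 182 (2015).

[11] Y. Bakhtin, E. Cator and K. Khanin, "Space-time stationary solutions for the Burgers equation," J. Amer. Math. Soc. **27**, 193 (2014).

[12] H. Kesten, "Aspects of first passage percolation," Lecture Notes in Math. **1180**, 125 (1986).

[13] J. F. C. Kingman, "Subadditive ergodic theory," Ann. Probab. **1**, 883 (1973).

[14] D. Ahlberg, V. Tassion and A. Teixeira, "Sharpness of the phase transition for continuum percolation in $\mathbb R^2$," arXiv:1605.05926.

[15] C.-L. Yao, G. Chen and T.-D. Guo, "Large deviations for the graph distance in supercritical continuum percolation," J. Appl. Probab. **48**, 154 (2011).

[16] J.-B. Gouéré and M. Théret, "Positivity of the time constant in a continuous model of first passage percolation," arXiv:1610.05901.

[17] J. T. Chayes, L. Chayes and C. M. Newman, "The stochastic geometry of invasion percolation," Commun. Math. Phys. **101**, 383 (1985).
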